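\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propos}[thm]{Proposition}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title{Harness processes and the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ferrari and Niederhauser on time and
space convergence of the harness process. An energy identity shows that, in any
region, the randomness of the updating times increases variances by at most a
constant factor. The rate $s^{1-d/2}$ for the heights, the rate $s^{-d/2}$ for
their differences and the convergence of the pinned process are three cases of
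one comparison with the deterministic heat flow. The proof uses no Gibbs
measures, no reversibility and no estimates for inhomogeneous random walks.
\end{abstract}

\section{Introduction}

\paragraph{The harness process}
Fix a stochastic matrix $p(i,j)=p(0,j-i)$ of finite range on $\Z^d$, a law $G$
on $\R$ with mean $0$ and variance $1$, and a region $\Lambda\subset\Z^d$. A
configuration $\eta$ assigns a real height to each site, equal to zero outside
$\Lambda$. Let $\eta^{k,\eps}$ be the result of replacing the height at $k$ by
$\sum_jp(k,j)\eta(j)+\eps$. The harness process has generator
\[
  L^\Lambda f(\eta)=\sum_{k\in\Lambda}\int G(d\eps)\,[f(\eta^{k,\eps})-f(\eta)].
\]
As in \cite{FN}, this means that
$h^{-1}\E[f(\eta_{t+h})-f(\eta_t)\mid\eta_r,\,r\le t]\to L^\Lambda f(\eta_t)$ as
$h\downarrow0$, for bounded cylinder functions $f$. A noise amplitude $\sigma$
would only multiply all heights by $\sigma$, so we omit it. Put
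$\Pi\eta=\eta-\eta(0)$. The generator for the heights relative to the origin is
\[
  \widetilde Lf(\eta)=L^{\Z^d}(f\circ\Pi)(\eta),\qquad \eta(0)=0.
\]
We assume that $p$ is nondegenerate:
\begin{equation}\label{N}
  \text{the support of $p(0,\cdot)$ has at least two points and generates the
  group $\Z^d$.}
\end{equation}

\paragraph{Earlier work}
The model goes back to Hammersley \cite{H}, and Hsiao \cite{Hs} studied its
invariant measures in $d\ge3$. Ferrari and Niederhauser \cite{FN} constructed the
process for all regions and starting times on one probability space. Their main
theorem \cite[Section 4]{FN} gives its convergence as the starting time recedes
and as the region grows.

Their proof rests on three variance bounds, each with its own argument. The bound
for the heights uses a heat kernel estimate, stated there without proof, for a
random walk whose rates are modified at the origin. The bound for differences is
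deduced from that estimate by a Kolmogorov equation and an induction on sites.
The bound for the pinned process passes to Gaussian noise, and uses an infinite
volume Gibbs measure, its reversibility and Spitzer's formula for its
covariances. This last route requires $p$ to be symmetric with $p(0,0)=0$.

\paragraph{Results}
We replace the three arguments by one. A linear function of the heights is a
weighted sum of past noises, and its weights $v_u$ at time lag $u$ follow the
heat flow $vS_u$ on average. The squared $L^2$ error made by starting the process
only $s$ units of time ago, and its deterministic analogue, are
\begin{equation}\label{RQ}
  R(s)=\int_s^\infty\E\|v_u\|^2\,du,\qquad Q(s)=\int_s^\infty\|vS_u\|^2\,du .
\end{equation}
Proposition \ref{comp} shows that $R$ inherits from $Q$ every power bound with
exponent between $0$ and $d/2$, in every region. What remains is to estimate $Q$,
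which concerns one ordinary random walk. This gives all the assertions of the
convergence theorem of \cite{FN}, restated as Theorem \ref{main}, with neither
symmetry nor $p(0,0)=0$. Their identification of the limit for Gaussian noise is
a separate result, which is not used or reproved here.

Two hypotheses are left implicit in the statement in \cite{FN}. One is \eqref{N}.
The other is that $p$ has mean zero when the process is pinned in $d\le2$. We
show at the end of Section \ref{s4} that the statement is false without either of
them.

The construction in Section \ref{s2}, and the way the theorem is deduced from
variance bounds, follow \cite{FN}. The weights form the potlatch process of
Liggett and Spitzer \cite{LS}. Convolution identities like \eqref{duh} below were
used on the torus, with nearest neighbor rates, by Banerjee and Burdzy \cite{BB}
for the smoothing process and by Sau \cite{S} for the averaging process. These
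are the closest precedents of our method; Eide \cite{E} treats related second
moments on $\Z^d$ by generating functions. The algebraic identity behind
\eqref{energy} appears in the study of nonreversible averaging by Elboim, Peres
and Peretz \cite{EPP}. The random walk estimates in Lemmas \ref{heat} and
\ref{adm} are classical (see \cite{Sp}), and we include their proofs. Our
contribution is the comparison, uniform in the region and free of symmetry, and
its use for all three bounds.

\section{Graphical construction}\label{s2}

Let $P$ be the restriction of $p$ to $\Lambda\times\Lambda$, and set
\[
  A=P-I,\qquad S_u=S^\Lambda_u=e^{uA},\qquad a_k=e_kA\quad(k\in\Lambda).
\]
Here $e_k$ is the unit row vector at $k$, and matrices act on row vectors from
the right. We write $\|\cdot\|$ for the $\ell^2$ norm and
$\langle v,\eta\rangle=\sum_jv(j)\eta(j)$. If $X$ is the rate one random walk
with jumps $p$, then $S_u(i,j)$ is the probability that $X$ goes from $i$ to $j$
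in time $u$ without leaving $\Lambda$. In particular it increases with $\Lambda$.
Constants $c,C\in(0,\infty)$ depend only on $p$ and may change from line to line.

Give the sites independent rate one Poisson processes on $\R$. Each epoch
$(k,T)$, at site $k$ and time $T$, carries an independent mark $\eps(k,T)$ with
law $G$. The effect of an update on a linear function is
\[
  \langle v,\eta^{k,\eps}\rangle=\langle v+v(k)a_k,\eta\rangle+v(k)\,\eps .
\]
We define the process by iterating this identity backwards in time.

Fix $t\in\R$ and a finitely supported row vector $v$ on $\Lambda$. Let
$(v_u,\,u\ge0)$ start at $v$ and jump by
\begin{equation}\label{jump}
  v_{u+}=v_u+v_u(k)\,a_k\qquad\text{when $(k,t-u)$ is an epoch, $k\in\Lambda$.}
\end{equation}
We take it left continuous, so $v_u$ depends only on the epochs in $(t-u,t]$. The
size of the support, and hence the jump rate, grows at most linearly in the
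number of jumps. So there are almost surely finitely many jumps in bounded time.
A jump spreads the mass at $k$ according to $p(k,\cdot)$ and discards what falls
outside $\Lambda$. Thus $\|v_u\|\le\|v_u\|_1\le\|v\|_1$.

By linearity $v_u=v\,b^\Lambda_{[t,t-u]}$ for a random matrix with finitely
supported rows. Row $i$ is the conditional law, given the epochs, of a copy of
$X$ that starts at $i$, runs backwards through the epochs and is killed outside
$\Lambda$. Its entries are nonnegative and increase with $\Lambda$. Define the
process with flat initial condition at time $t-s$ by the finite sums
\begin{equation}\label{rep}
  \langle v,\eta^\Lambda_{[t-s,t]}\rangle
  =\sum_{(k,T):\ t-s<T\le t}v_{t-T}(k)\,\eps(k,T).
\end{equation}
For an arbitrary configuration $\zeta$ put
$\Phi_{s,t}\zeta=\eta^\Lambda_{[s,t]}+b^\Lambda_{[t,s]}\zeta$. Cutting the
backward evolution at an intermediate time gives, almost surely,
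\begin{equation}\label{flow}
  \Phi_{r,t}=\Phi_{s,t}\circ\Phi_{r,s},\qquad\text{in particular}\qquad
  \eta^\Lambda_{[r,t]}=\Phi_{s,t}\,\eta^\Lambda_{[r,s]},\qquad r\le s\le t .
\end{equation}

\begin{propos}\label{gen}
The process $(\Phi_{s,t}\zeta,\,t\ge s)$ is Markov with generator $L^\Lambda$.
\end{propos}

\begin{proof}
The map $\Phi_{s,t}$ depends only on the marked epochs in $(s,t]$, so
\eqref{flow} gives the Markov property. Given a bounded cylinder function $f$,
consider the sites on which it depends together with those reachable from them in
one $p$-step. Up to probability $O(h^2)$, this finite set has at most one epoch
in $(t,t+h]$. If it has exactly one, at $k\in\Lambda$ with mark $\eps$, then
$f(\Phi_{t,t+h}\eta)=f(\eta^{k,\eps})$. If it has none in $\Lambda$, then $f$ is
unchanged. Hence $\E f(\Phi_{t,t+h}\eta)=f(\eta)+hL^\Lambda f(\eta)+O(h^2)$,
uniformly in $\eta$.
\end{proof}

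We shall use the compensation formula for Poisson processes:
\begin{equation}\label{cf}
  \E\sum_{(k,T):\ T\le t}H_{t-T}(k)=\E\int_0^\infty\sum_kH_u(k)\,du .
\end{equation}
It holds when $H_u$ is left continuous and determined by the epochs in $(t-u,t]$,
provided that $H\ge0$ or that the right side is finite for $|H|$.

\begin{propos}\label{series}
Let $M_s=\langle v,\eta^\Lambda_{[t-s,t]}\rangle$. Then
$\E M_s^2=\int_0^s\E\|v_u\|^2du$. If $R(0)<\infty$, then $M_s$ has an almost sure
limit $M_\infty$, and $\E(M_\infty-M_s)^2=R(s)$.
\end{propos}

\begin{proof}
Given the epochs, \eqref{rep} runs through the partial sums of a series of
independent centered variables with variances $v_{t-T}(k)^2$. By \eqref{cf}, the
sum of these variances over $t-T\in[s,s')$ has mean
$\int_s^{s'}\E\|v_u\|^2du$, for $0\le s<s'\le\infty$. This gives the first claim.
If $R(0)<\infty$, the variances are almost surely summable. By Kolmogorov's
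theorem the series then converges almost surely and in conditional $L^2$.
Averaging the conditional variance of its tail gives $R(s)$.
\end{proof}

\section{Variances}\label{s3}

We first bound the heat flow, then compare $R$ with $Q$, and finally find regions
where $Q$ is finite.

\paragraph{The heat flow}
Let $\psi(\theta)=1-\sum_jp(0,j)e^{\iota j\cdot\theta}$, where $\iota=\sqrt{-1}$,
and let $d\theta$ be normalized Lebesgue measure on $[-\pi,\pi]^d$. We have
$2\re\psi(\theta)=\sum_jp(0,j)|1-e^{\iota j\cdot\theta}|^2$. The function
$j\mapsto|1-e^{\iota j\cdot\theta}|$ is even and subadditive, and by \eqref{N}
each coordinate vector is a signed sum of points of the support. Hence
\begin{equation}\label{psi}
  c|\theta|^2\le\re\psi(\theta)\le C|\theta|^2\qquad\text{on }[-\pi,\pi]^d .
\end{equation}

\begin{lemma}\label{heat}
For all $\Lambda$, $k\in\Lambda$, $i\in\Z^d$ and $u\ge0$,
\[
  \|e_kS^\Lambda_u\|^2\le C(1+u)^{-d/2},\qquad
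  \|(e_i-e_0)S^{\Z^d}_u\|^2\le C|i|^2(1+u)^{-1-d/2}.
\]
\end{lemma}

\begin{proof}
By monotonicity we may take $\Lambda=\Z^d$. With
$\hat v(\theta)=\sum_jv(j)e^{\iota j\cdot\theta}$, Parseval's identity gives
\begin{equation}\label{pars}
  \|vS^{\Z^d}_u\|^2=\int|\hat v(\theta)|^2e^{-2u\re\psi(\theta)}\,d\theta .
\end{equation}
In the first case $|\hat v|=1$, and in the second $|\hat v|\le|i||\theta|$. Now
use \eqref{psi}.
\end{proof}

\paragraph{The comparison}
An epoch at $k$ perturbs the weights by a multiple of $a_k$. The next lemma says
that the total effect of such a perturbation is strictly less than one.

\begin{lemma}\label{kick}
There is $\kappa\in(0,1)$, depending only on $p$, such that for all $\Lambda$,
$k\in\Lambda$ and $s\ge0$,
\[
  \int_0^\infty\|a_kS_u\|^2du\le1-\kappa,\qquad
  \int_s^\infty\|a_kS_u\|^2du\le C(1+s)^{-d/2}.
\]
\end{lemma}

\begin{proof}
The matrix $P$ is an average of shifts restricted to $\Lambda$, so $P$ and
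$S_u=e^{-u}e^{uP}$ are contractions of $\ell^2$. Put $w_u=e_kS_u$ and
$\phi(u)=\|w_u\|^2-\|w_uP\|^2\ge0$. Since $w_u'=a_kS_u$ and $w_uP=w_u+w_u'$,
expanding $\|w_uP\|^2$ gives
\begin{equation}\label{energy}
  \|a_kS_u\|^2=-\frac d{du}\|w_u\|^2-\phi(u).
\end{equation}
Thus $\int_s^\infty\|a_kS_u\|^2du\le\|w_s\|^2-\int_s^\infty\phi$, and Lemma
\ref{heat} gives the second bound. By \eqref{N},
$\phi(0)\ge\delta:=1-\sum_jp(0,j)^2>0$. Also $|\phi'|\le8$, because
$\|w_u\|\le1$ and $\|w'_u\|\le2$. Hence
$\int_0^\infty\phi\ge\delta^2/16=:\kappa$, which gives the first bound.
\end{proof}

\begin{propos}\label{comp}
For every $\Lambda$ and every finitely supported $v$, the functions \eqref{RQ}
satisfy $Q\le R$. If $0\le\alpha\le d/2$ and $Q(s)\le K(1+s)^{-\alpha}$ for all
$s\ge0$, then
\[
  R(s)\le CK(1+s)^{-\alpha}\qquad\text{for all }s\ge0 .
\]
\end{propos}

\begin{proof}
Fix $u$ and follow $\|v_rS_{u-r}\|^2$ as $r$ goes from $0$ to $u$. Between jumps
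its derivative is $-2\langle v_rS_{u-r},v_rAS_{u-r}\rangle$. By \eqref{jump}, an
epoch at $k$ changes it by
\[
  2v_r(k)\langle v_rS_{u-r},a_kS_{u-r}\rangle+v_r(k)^2\|a_kS_{u-r}\|^2 .
\]
The absolute values of these changes sum over $k$ to at most $8\|v\|_1^2$, so
\eqref{cf} applies. As $\sum_kv_r(k)a_k=v_rA$, the first terms cancel the
derivative in expectation, and we are left with
\begin{equation}\label{duh}
  \E\|v_u\|^2=\|vS_u\|^2+\int_0^u\sum_k\E[v_r(k)^2]\,\|a_kS_{u-r}\|^2\,dr .
\end{equation}
In particular $Q\le R$.

Integrate \eqref{duh} over $u\le N$. By Lemma \ref{kick},
\[
  \int_0^N\E\|v_u\|^2du\le K+(1-\kappa)\int_0^N\E\|v_r\|^2dr .
\]
These integrals are finite, so letting $N\to\infty$ after rearranging gives
$R(0)\le K/\kappa$.

Next fix $\lambda\in(0,1)$ with $\rho:=(1-\kappa)\lambda^{-d/2}<1$, and integrate
\eqref{duh} over $u\ge s$. Use the first bound of Lemma \ref{kick} for
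$r\ge\lambda s$, and the second for $r<\lambda s$, where $u-r\ge(1-\lambda)s$.
This gives
\[
  R(s)\le Q(s)+(1-\kappa)R(\lambda s)+CR(0)\,(1+s)^{-d/2}.
\]
Multiply by $(1+s)^\alpha$ and note that
$(1+s)^\alpha\le\lambda^{-d/2}(1+\lambda s)^\alpha$. The finite number
$B_N=\sup_{s\le N}(1+s)^\alpha R(s)$ therefore satisfies $B_N\le CK+\rho B_N$.
So $B_N\le CK/(1-\rho)$ for every $N$.
\end{proof}

\paragraph{Admissible regions}
Call $\Lambda$ \emph{admissible} if $\int_0^\infty\|e_iS^\Lambda_u\|^2du<\infty$
for all $i\in\Lambda$. By Propositions \ref{series} and \ref{comp}, these are
exactly the regions in which the variance of each height stays bounded in time.
Subsets of admissible regions are admissible.

\begin{lemma}\label{adm}
The region $\Lambda$ is admissible in each of the following cases:
{\rm(a)} $d\ge3$; {\rm(b)} $\Lambda\ne\Z^d$ and $\sum_jp(0,j)\,j=0$;
{\rm(c)} $\Lambda$ is finite.
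\end{lemma}

\begin{proof}
Case (a) follows from Lemma \ref{heat}. In case (c), $X$ can leave $\Lambda$ from
any site by repeating one nonzero step, so $\|e_iS_u\|\le\|e_iS_u\|_1$ decays
exponentially.

In case (b) we may assume $d\le2$ and, after a translation, $0\notin\Lambda$. Let
$\tau$ be the hitting time of $0$ for $X$. From
$e_iS_{2u}=\sum_jS_u(i,j)\,e_jS_u$ and Lemma \ref{heat},
\begin{equation}\label{surv}
  \|e_iS_{2u}\|^2\le C\,\P_i(\tau>u)^2\,(1+u)^{-d/2}.
\end{equation}
Let $g_u(j)=\int_0^uS^{\Z^d}_r(j,0)\,dr$. The strong Markov property gives
$g_u(j)\le\P_j(\tau\le u)\,g_u(0)$. Using this for $j=\pm i$, then Fourier
inversion and \eqref{psi},
\begin{align*}
  \P_i(\tau>u)\,g_u(0)&\le2g_u(0)-g_u(i)-g_u(-i)\\
  &=\int_0^u\!\!\int\bigl(2-2\cos(i\cdot\theta)\bigr)e^{-r\psi(\theta)}\,d\theta\,dr
  \le C|i|^2 .
\end{align*}
Since $p$ has mean zero,
$r\psi(\theta/\sqrt r)\to\frac12\sum_jp(0,j)(j\cdot\theta)^2$ as $r\to\infty$. By
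\eqref{psi} and dominated convergence,
$r^{d/2}S^{\Z^d}_r(0,0)=r^{d/2}\int e^{-r\psi}d\theta$ has a positive limit. So
for large $u$ we have $g_u(0)\ge c\sqrt u$ in $d=1$ and $g_u(0)\ge c\log u$ in
$d=2$. The right side of \eqref{surv} is then $O(u^{-3/2})$ or
$O(u^{-1}\log^{-2}u)$, and both are integrable at infinity.
\end{proof}

\section{Time and space convergence}\label{s4}

\begin{thm}\label{main}
Let $d\ge1$, assume \eqref{N}, and let $\Lambda$ be admissible. In particular,
$\Lambda$ may be any region if $d\ge3$, any region other than $\Z^d$ if $p$ has
mean zero, or any finite region. Let $t\in\R$ and $i\in\Z^d$.

\medskip\noindent{\bf A.s.\ time convergence.}
The following limits exist almost surely:
\[
  \eta^\Lambda_t(i):=\lim_{s\to\infty}\eta^\Lambda_{[t-s,t]}(i),\qquad
  \Delta_t(i):=\lim_{s\to\infty}
  \bigl[\eta^{\Z^d}_{[t-s,t]}(i)-\eta^{\Z^d}_{[t-s,t]}(0)\bigr].
\]

\noindent{\bf $L^2$ time convergence.}
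Both limits hold in $L^2$. Moreover, for $s\ge0$,
\begin{align}
  \E\bigl(\eta^\Lambda_{[t-s,t]}(i)-\eta^\Lambda_t(i)\bigr)^2
  &\le C(1+s)^{1-d/2} &&(d\ge3),\label{rate1}\\
  \E\bigl(\eta^{\Z^d}_{[t-s,t]}(i)-\eta^{\Z^d}_{[t-s,t]}(0)-\Delta_t(i)\bigr)^2
  &\le C|i|^2(1+s)^{-d/2} &&(d\ge1).\label{rate2}
\end{align}

\noindent{\bf Stationarity.}
Both $(\eta^\Lambda_t)_{t\in\R}$ and $(\Delta_t)_{t\in\R}$ are stationary Markov
processes. The first has generator $L^\Lambda$ and the second has generator
$\widetilde L$.

\medskip\noindent{\bf Uniqueness.}
For finite $\Lambda$, the only invariant probability measure for $L^\Lambda$ is
the law of $\eta^\Lambda_t$.

\medskip\noindent{\bf $L^2$ space convergence.}
As $\Lambda'\nearrow\Lambda$,
$\E\bigl(\eta^{\Lambda'}_t(i)-\eta^\Lambda_t(i)\bigr)^2\to0$.
\end{thm}

The process pinned at the origin is the case $0\notin\Lambda$.

\begin{proof}
{\bf A.s.\ and $L^2$ time convergence.}
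Heights outside $\Lambda$ vanish. For the other statements, the hypothesis of
Proposition \ref{comp} holds with the following choices, by admissibility in the
first row and by Lemma \ref{heat} in the other two:
\[
\begin{array}{l|c|c|c}
  \text{region} & v & \alpha & K\\ \hline
  \Lambda\text{ admissible} & e_i & 0 & Q(0)\\
  \Lambda\subset\Z^d,\ d\ge3 & e_i & d/2-1 & C\\
  \Z^d,\ d\ge1 & e_i-e_0 & d/2 & C|i|^2
\end{array}
\]
In each case $R(s)\le CK(1+s)^{-\alpha}$. Proposition \ref{series} gives almost
sure convergence with squared $L^2$ error $R(s)$, which tends to zero because it
is the tail of a convergent integral.

\medskip\noindent{\bf Stationarity.}
The construction commutes with time shifts, and these preserve the law of the
marked epochs. So both processes are stationary. The rows of $b^\Lambda_{[t,s]}$
have finite support, so we may let $r\to-\infty$ in \eqref{flow} and obtain
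$\eta^\Lambda_t=\Phi_{s,t}\eta^\Lambda_s$. For the region $\Z^d$ the rows sum to
one. Hence $\Pi\Phi_{s,t}=\Pi\Phi_{s,t}\Pi$, and the same limit gives
$\Delta_t=\Pi\Phi_{s,t}\Delta_s$. The past of either process up to time $s$ is
independent of $\Phi_{s,t}$, so both are Markov. Proposition \ref{gen}, applied
to $f$ and to $f\circ\Pi$, identifies the generators.

\medskip\noindent{\bf Uniqueness.}
Let $\xi$ have an invariant law and be independent of the marked epochs. Then
$\eta^\Lambda_{[t-s,t]}+b^\Lambda_{[t,t-s]}\xi$ has the law of $\xi$ for every
$s$. Since $R(0)<\infty$ for each of the finitely many vectors $e_i$, the matrix
$b^\Lambda_{[t,t-s]}$ tends to zero in $L^2$ along some sequence $s\to\infty$.
Along it, the sum converges in probability to $\eta^\Lambda_t$, which therefore
has the law of $\xi$.

\medskip\noindent{\bf $L^2$ space convergence.}
Let $i\in\Lambda'\subset\Lambda$, and let $v'_u$ and $v_u$ be the weights started
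from $e_i$ in these two regions. The computation in Proposition \ref{series}
gives
\[
  \E\bigl(\eta^{\Lambda'}_t(i)-\eta^\Lambda_t(i)\bigr)^2
  =\E\int_0^\infty\|v_u-v'_u\|^2du .
\]
The integrand vanishes once $\Lambda'$ contains the finite set
$\bigcup_{r\le u}\operatorname{supp}v_r$. It is at most $\|v_u\|^2$, because
$0\le v'_u\le v_u$. Since $R(0)<\infty$, dominated convergence applies.
\end{proof}

The remaining paragraphs are not part of the proof. They show that the
restrictions in the statement cannot be removed.

\paragraph{Degenerate matrices}
Proposition \ref{series} and the inequality $Q\le R$ do not use \eqref{N}.
Neither does the upper bound in \eqref{psi}, which with \eqref{pars} gives
\begin{equation}\label{low}
  \|e_0S^{\Z^d}_u\|^2\ge c(1+u)^{-d/2}.
\end{equation}
Take $\Lambda=\Z^d$ and $v=e_i-e_0$ with $i\ne0$. If $i$ lies outside the group
generated by the support, then $e_iS_u$ and $e_0S_u$ have disjoint supports. So
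$R(s)\ge Q(s)\ge c(1+s)^{1-d/2}$, and the rate $s^{-d/2}$ fails. If the support
is one point and generates $\Z^d$, then $d=1$ and the step is $\pm1$. The two
unit masses then move without splitting, and their difference is a simple
symmetric walk until they meet. So $R(0)$ is twice the mean meeting time, which
is infinite.

\paragraph{The rate for the heights in $d\le2$}
In \cite{FN} the bound \eqref{rate1} is displayed for all $d$, with the comment
that it matters only for $d\ge3$. In $d\le2$ it cannot hold with a constant
independent of the region. Indeed, for $v=e_0$ and boxes increasing to $\Z^d$,
\eqref{low} and monotone convergence give $R(s)\ge Q(s)\to\infty$ for each $s$.

\paragraph{Pinning with a drift}
Let $d\le2$, $m=\sum_jp(0,j)\,j\ne0$ and $\Lambda=\Z^d\setminus\{0\}$. An example
with $p(0,0)=0$ is $d=1$, $p(0,1)=2/3$, $p(0,-1)=1/3$. By the law of large
numbers, if $m\cdot i$ is large then the walk from $i$ never hits $0$ with
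probability at least $3/4$. Take $v=e_i$, and let $Y_u\in[0,1]$ be the mass of
$v_u$ within distance $C\sqrt u$ of $i+mu$. For $C$ large, Chebyshev's inequality
gives $\E Y_u\ge1/2$. By Cauchy--Schwarz, $\|v_u\|^2\ge cY_u^2/u$ for $u\ge1$.
Hence $R(0)=\infty$, and the pinned process does not converge in $L^2$.

With Gaussian noise it does not converge almost surely either. The variables
$(\log s)^{-1}\int_1^sY_u^2\,du/u$ lie in $[0,1]$ and have mean at least $1/4$,
so they do not tend to zero almost surely. Thus
$\int_0^\infty\|v_u\|^2du=\infty$ with positive probability. Let $V_s$ be the sum
of the squared coefficients in \eqref{rep}. Each of its terms is at most one, so
\eqref{cf} gives $\E\int_0^\infty\|v_u\|^2\mathbf 1\{V_u\le N\}\,du\le N+1$ for
every $N$. It follows that $V_s\to\infty$ with positive probability. Given the
epochs, $\eta^\Lambda_{[t-s,t]}(i)$ is centered Gaussian with variance $V_s$,
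which rules out almost sure convergence to a finite limit.

\end{document}
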